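\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=.9in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{conv}[thrm]{Convention}

\newcommand{\vol}{\, Vol_{\theta}}
\def\gr{\nabla f}

\begin{document}

\begin{abstract}
We give a short proof, the same in every dimension, of the CR Obata theorem for the first eigenvalue of the sub-Laplacian. The pseudohermitian torsion is controlled by differentiating a closed one-form built from the eigenfunction. If the torsion is divergence-free, as in the theorem of Ivanov and Vassilev, its vanishing follows from a pointwise identity. Reading that identity at the end of a gradient line removes the hypothesis on the divergence, also on complete manifolds.
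\end{abstract}

\title[A short proof of the CR Obata theorem]{A short proof of the Obata type theorem for the sub-Laplacian on a CR manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

A theorem of Lichnerowicz \cite{Li} says that the first positive eigenvalue of the Laplacian of a compact Riemannian manifold $(M^m,h)$ with $Ric\geq (m-1)h$ is at least $m$. Obata \cite{O} found that only the unit sphere attains this bound. He proved more: a complete connected Riemannian manifold of dimension at least two is isometric to the unit sphere as soon as it carries a smooth function $f\not\equiv0$ with
\begin{equation}\label{obata}
D^2f=-fh,
\end{equation}
where $D$ is the Levi-Civita connection.

For the sub-Laplacian of a compact strictly pseudoconvex pseudohermitian manifold of dimension $2n+1$, the corresponding lower bound is due to Greenleaf \cite{Gr} for $n\geq3$, to Li and Luk \cite{LL} for $n=2$, and to Chiu \cite{Chi} for $n=1$. Chang and Chiu \cite{CC1,CC2} conjectured that equality characterizes the standard sphere, and proved this when the pseudohermitian torsion $A$ vanishes. Ivanov and Vassilev \cite[Theorem~1.2]{IV1} proved the conjecture when $A$ is divergence-free, $\nabla^*A=0$. This hypothesis was later removed by Li and Wang \cite{LW} for $n\geq2$ and by Ivanov and Vassilev \cite{IV2} for $n=1$, a case also treated in the final version of \cite{LW}. See \cite{IV3} for a survey.

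The purpose of this paper is to give a simpler proof of the theorem of \cite{IV1}. One more paragraph covers arbitrary torsion, so we state the result without the condition $\nabla^*A=0$. The notation is that of \cite{IV1} and is explained in Section~\ref{s:prelim}.

\begin{thrm}\label{main}
Let $(M,\theta)$ be a compact strictly pseudoconvex pseudohermitian manifold of dimension $2n+1\geq3$ such that, for a constant $k_0>0$,
\begin{equation}\label{lich}
Ric(X,X)+4A(X,JX)\geq k_0\,g(X,X),\qquad X\in H.
\end{equation}
If $n=1$, assume also that the Paneitz operator is non-negative, that is, $-\int_MP_f(\gr)\vol\geq0$ for all smooth $f$. If $\frac{n}{n+1}k_0$ is an eigenvalue of the sub-Laplacian then, after multiplying $\theta$ by a positive constant, $(M,\theta)$ is isomorphic to the unit sphere in $\mathbb C^{n+1}$ with its standard Sasakian structure.
\end{thrm}

As in the Riemannian case, the eigenvalue theorem is a consequence of a result about a Hessian equation.

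\begin{thrm}\label{complete}
Let $(M,\theta)$ be a strictly pseudoconvex pseudohermitian manifold of dimension $2n+1\geq 3$, complete with respect to $h=g+\theta^2$. Suppose that a smooth function $f\not\equiv0$ satisfies
\begin{equation}\label{hess}
\nabla^2f(X,Y)=-fg(X,Y)-df(\xi)\,\omega(X,Y),\qquad X,Y\in H.
\end{equation}
If $n=1$, assume also that $P_f=0$. Then $(M,\theta)$ is isomorphic to the standard Sasakian unit sphere.
\end{thrm}

For $n\geq2$ this was known when $\nabla^*A=0$ \cite[Theorem~1.3]{IV1} and when $M$ is compact \cite{LW}. The complete case with arbitrary torsion is recorded as open in the introduction of \cite{IPV}, and we know of no later solution. In Section~\ref{s:ex} we show that the condition for $n=1$ cannot be dropped, even if $A=0$.

Our approach is to use the one-form $\eta=df\circ J-f\theta$. It is closed, and
\[
d(f^2+|\gr|^2)=-2(\xi f)\,\eta .
\]
Applying $d$ twice more shows that $\gr$ is an eigenvector of $JA$ whose eigenvalue $\psi$ is constant along the gradient lines. Taking a divergence then gives
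\[
2n\,\psi f=-(\nabla^*A)(J\gr).
\]
If $\nabla^*A=0$, this says that $\psi=0$. In general it says that $\psi=0$ at the end of each gradient line, which is enough.

Let us compare this with the earlier proofs. The argument of \cite{IV1} shows that $\xi f$ is a second extremal eigenfunction, derives an elliptic equation for $f$ in order to use unique continuation, and treats $n=1$ separately. The proofs for arbitrary torsion in \cite{LW,IV2} also use the elliptic equation, and then estimate integrals weighted by high powers of $f$. In \cite{LW} this requires a bound on the Hausdorff dimension of $\{\gr=0\}$. The shortest earlier argument known to us under the hypothesis $\nabla^*A=0$ is a remark in \cite[Section~4]{LW}, stated there for $n\geq2$, which integrates $A(\gr,J\gr)$ after showing that it has a sign. That step is brief, but it is preceded by the Bochner formula, auxiliary integral identities and the computation of $\xi^2f$ from the vertical curvature, and it needs $\{\gr\neq0\}$ to be dense, which is obtained there from the elliptic equation. None of these tools is used below. We need only the Ricci and first Bianchi identities, the divergence formula, and Obata's Riemannian theorem.

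Several ingredients come from earlier work. The identity \eqref{divB} is due to Graham and Lee \cite{GL}, and \eqref{divE} is a pointwise form of the Bochner argument in the appendix of \cite{IV1}. The form $\eta$ is the closed form that Lee \cite{Lee} attaches to a CR pluriharmonic function. The mixed derivatives in Lemma~\ref{l:mixed}, the passage from $A\gr=0$ to $A=0$, and the reduction to \eqref{obata} appear in \cite{IV1,LW,IV2}. The final identification of the Reeb field follows \cite{LW}. In the compact case, the constancy of $|A|$ along $\gr$ was proved by other means in \cite{LW,IV2}. What is new is the derivation of Lemma~\ref{l:psi} by exterior differentiation and its use in Theorem~\ref{t:torsion}.

\begin{conv}\hfill
\begin{enumerate}
\item[a)] Manifolds are connected and without boundary. Functions are real and smooth.
\item[b)] The letters $X,Y,Z,U$ stand for horizontal vectors, and $B,C$ for arbitrary tangent vectors.
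\item[c)] A repeated $e_a$ is summed over a local orthonormal frame $e_1,\dots,e_{2n}$ of $H$. Such a sum is unchanged if each $e_a$ is replaced by $Je_a$.
\item[d)] We write $f_0=df(\xi)$.
\end{enumerate}
\end{conv}

\section{Pseudohermitian manifolds and their canonical connection}\label{s:prelim}

Let $\theta$ be the contact form, $H=Ker\,\theta$ the horizontal space with its complex structure $J$, and $\xi$ the Reeb field. The metric $g$ on $H$ and the form $\omega$ are given by $d\theta(X,Y)=2\omega(X,Y)=2g(JX,Y)$. We extend $J$, $g$ and $\omega$ by zero in the direction of $\xi$. The bundle $\mathcal H\subset H\otimes\mathbb C$ on which $J=i$ satisfies $[\mathcal H,\mathcal H]\subset\mathcal H$. On the standard unit sphere, $\theta_x=\langle ix,\cdot\rangle$ and $J$ is multiplication by $i$.

\subsection{The Tanaka-Webster connection}
This connection $\nabla$ \cite{T,W} makes $\theta,\xi,J,g$ parallel and has torsion
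\[
T(X,Y)=2\omega(X,Y)\xi,\qquad T(\xi,X)=AX,
\]
where $A$ is a symmetric endomorphism of $H$ which anticommutes with $J$. Writing $A(X,Y)=g(AX,Y)$, we have
\begin{equation}\label{A}
A(JX,Y)=A(X,JY),\qquad A(e_a,e_a)=A(e_a,Je_a)=0 .
\end{equation}
The divergence of $A$ is $(\nabla^*A)(X)=-(\nabla_{e_a}A)(e_a,X)$. On a compact manifold, every horizontal one-form $\sigma$ satisfies the divergence formula $\int_M(\nabla_{e_a}\sigma)(e_a)\vol=0$, where $Vol_\theta=\theta\wedge\omega^n$ \cite{T}.

Let $R=[\nabla,\nabla]-\nabla_{[\,,\,]}$, $R(X,Y,Z,U)=g(R(X,Y)Z,U)$ and $Ric(X,Y)=R(e_a,X,Y,e_a)$. The endomorphism $R(X,Y)$ is skew-symmetric and commutes with $J$. The first Bianchi identity reads
\begin{equation}\label{bianchi}
R(X,Y)Z+R(Y,Z)X+R(Z,X)Y=2\omega(X,Y)AZ+2\omega(Y,Z)AX+2\omega(Z,X)AY .
\end{equation}
Applying it to the triple $e_a,Je_a,X$ and pairing with $JY$ gives
\begin{equation}\label{ric}
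R(e_a,Je_a,X,JY)+2Ric(X,Y)=4(n-1)A(X,JY).
\end{equation}
The first term is symmetric in $X,Y$ and vanishes for $Y=JX$. Therefore the tensor
\[
L(X,Y)=Ric(X,Y)+4A(X,JY)-2(n+1)g(X,Y)
\]
is symmetric, and
\begin{equation}\label{LJ}
L(X,JX)=-2(n+1)A(X,X).
\end{equation}

\subsection{The Ricci identities}
Let $\gr\in H$ be the horizontal gradient of $f$, let $\nabla^2f(B,C)=(\nabla_Bdf)(C)$, and let $\triangle f=-\nabla^2f(e_a,e_a)$ be the sub-Laplacian. In $\nabla^3f$, too, the first argument is the last direction of differentiation. We need three Ricci identities:
\begin{align}
\nabla^2f(X,Y)-\nabla^2f(Y,X)&=-2f_0\,\omega(X,Y),\label{R1}\\
df_0(X)-\nabla^2f(\xi,X)&=A(X,\gr),\label{R2}\\
\nabla^3f(X,Y,Z)-\nabla^3f(Y,X,Z)&=-R(X,Y,Z,\gr)-2\omega(X,Y)\nabla^2f(\xi,Z).\label{R3}
\end{align}
By \eqref{R1}, $\nabla^2f(e_a,Je_a)=-2nf_0$. Hence the horizontal Hessian has the orthogonal decomposition
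\begin{equation}\label{split}
\nabla^2f=E+B_0-\frac{\triangle f}{2n}\,g-f_0\,\omega ,
\end{equation}
where $E(X,Y)=\frac12[\nabla^2f(X,Y)-\nabla^2f(JX,JY)]$, and $B_0$ is $J$-invariant and orthogonal to $g$ and $\omega$. If $n=1$, then $B_0=0$. Equation \eqref{hess} means that $\triangle f=2nf$ and $E=B_0=0$.

Finally, the Paneitz operator is the divergence of the horizontal one-form
\begin{equation}\label{P}
\begin{aligned}
P_f(X)&=\nabla^3f(X,e_a,e_a)+\nabla^3f(JX,e_a,Je_a)+4nA(X,J\gr)\\
&=-d(\triangle f)(X)-2n\,df_0(JX)+4nA(JX,\gr).
\end{aligned}
\end{equation}

\section{The Hessian of an extremal eigenfunction}

\subsection{Two divergence identities}

\begin{lemma}\label{l:div}
If $\triangle f=2nf$, then
\begin{align}
(\nabla_{e_a}B_0)(e_a,X)&=\frac{n-1}{2n}P_f(X),\label{divB}\\
(\nabla_{e_a}E)(e_a,X)&=L(X,\gr)-\frac{n+2}{2n}P_f(X).\label{divE}
\end{align}
\end{lemma}

\begin{proof}
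Note that $\omega(e_a,X)e_a=-JX$. Using \eqref{R1}, \eqref{R3} and \eqref{R2} in turn, we find
\begin{align*}
\nabla^3f(e_a,e_a,X)&=\nabla^3f(e_a,X,e_a)+2df_0(JX)\\
&=-2n\,df(X)+Ric(X,\gr)+4df_0(JX)-2A(JX,\gr).
\end{align*}
The sum $\nabla^3f(e_a,Je_a,JX)$ changes sign when its first two arguments are exchanged. So \eqref{R3}, \eqref{ric} and \eqref{R2} give
\begin{align*}
\nabla^3f(e_a,Je_a,JX)&=\tfrac12R(e_a,Je_a,X,J\gr)-2n\nabla^2f(\xi,JX)\\
&=-Ric(X,\gr)-2n\,df_0(JX)+(4n-2)A(JX,\gr).
\end{align*}
By \eqref{split}, the left side of \eqref{divB} is half the sum of these two expressions plus $df(X)-df_0(JX)$. The left side of \eqref{divE} is half their difference. Thus
\begin{align*}
(\nabla_{e_a}B_0)(e_a,X)&=(n-1)\big[-df(X)-df_0(JX)+2A(JX,\gr)\big],\\
(\nabla_{e_a}E)(e_a,X)&=Ric(X,\gr)-n\,df(X)+(n+2)df_0(JX)-2nA(JX,\gr).
\end{align*}
The bracket equals $\frac1{2n}P_f(X)$ by \eqref{P}, and both identities follow.
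\end{proof}

\subsection{The horizontal Hessian}
Replacing $\theta$ by $c\theta$, with $c>0$ constant, leaves $\nabla$ and the bilinear forms $Ric$ and $A$ unchanged. It multiplies $g$ by $c$ and divides $\triangle$ and $P_f$ by $c$. In Theorem~\ref{main} we may therefore take $k_0=2(n+1)$. Then \eqref{lich} says that $L\geq0$, and the eigenvalue is $2n$.

\begin{lemma}\label{l:extremal}
Under the assumptions of Theorem~\ref{main} with $k_0=2(n+1)$, every solution of $\triangle f=2nf$ satisfies \eqref{hess} and $P_f=0$.
\end{lemma}

\begin{proof}
Put $X=\gr$ in Lemma~\ref{l:div} and integrate by parts. Since \eqref{split} is orthogonal,
\[
\int_M|B_0|^2\vol=-\frac{n-1}{2n}\int_MP_f(\gr)\vol,\qquad
\int_M\big[|E|^2+L(\gr,\gr)\big]\vol=\frac{n+2}{2n}\int_MP_f(\gr)\vol .
\]
We have $\int_MP_f(\gr)\vol\leq0$, by the first equality if $n\geq2$ and by assumption if $n=1$. As $L\geq0$, all the integrals vanish. Hence $E=B_0=0$, which is \eqref{hess}, and $L(\gr,\gr)=0$. A null vector of a semidefinite form lies in its kernel, so $L(\cdot,\gr)=0$. Now \eqref{divE} gives $P_f=0$.
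\end{proof}

\subsection{The mixed derivatives}

\begin{lemma}\label{l:mixed}
Let $f$ satisfy \eqref{hess}, and assume that $P_f=0$ if $n=1$. Then
\begin{equation}\label{mixed}
df_0(X)=df(JX)+2A(X,\gr),\qquad \nabla^2f(\xi,X)=df(JX)+A(X,\gr),\qquad A(\gr,\gr)=0.
\end{equation}
\end{lemma}

\begin{proof}
Since $B_0=0$, \eqref{divB} shows that $P_f=0$ for $n\geq2$ as well. By \eqref{P} this is the first formula, and \eqref{R2} gives the second. Since $E=0$, \eqref{divE} gives $L(\cdot,\gr)=0$, and the third formula follows from \eqref{LJ}.
\end{proof}

\section{Vanishing of the pseudohermitian torsion}

In this section $f\not\equiv0$ is a function as in Lemma~\ref{l:mixed}, and $M$ need not be compact. Equation \eqref{hess} can be written as
\begin{equation}\label{grad}
\nabla_X\gr=-fX-f_0JX .
\end{equation}
We set
\[
\eta=df\circ J-f\theta,\qquad r^2=|\eta|_h^2=f^2+|\gr|^2,\qquad \Omega=\{r>0\}.
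\]

\subsection{A closed one-form}

\begin{lemma}\label{l:closed}
We have $d\eta=0$ and $d(r^2)=-2f_0\,\eta$.
\end{lemma}

\begin{proof}
Use $d\eta(B,C)=(\nabla_B\eta)(C)-(\nabla_C\eta)(B)+\eta(T(B,C))$. By \eqref{hess}, $\nabla^2f(X,JY)=f\omega(X,Y)-f_0g(X,Y)$. Together with \eqref{mixed}, this gives
\begin{align*}
d\eta(X,Y)&=\nabla^2f(X,JY)-\nabla^2f(Y,JX)-2f\omega(X,Y)=0,\\
d\eta(\xi,X)&=\nabla^2f(\xi,JX)+df(X)-A(JX,\gr)=0 .
\end{align*}
Similarly,
\begin{align*}
\tfrac12X(r^2)&=f\,df(X)+\nabla^2f(X,\gr)=-f_0\,df(JX)=-f_0\,\eta(X),\\
\tfrac12\xi(r^2)&=ff_0+\nabla^2f(\xi,\gr)=ff_0=-f_0\,\eta(\xi).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{l:psi}
There is a smooth function $\psi$ on $\Omega$ such that
\begin{equation}\label{psi}
df_0=(1+2\psi)\eta,\qquad A(X,\gr)=\psi\,df(JX).
\end{equation}
Both $r$ and $\psi$ are constant along the integral curves of $\gr$, and
\begin{equation}\label{key}
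2n\,\psi f=-(\nabla^*A)(J\gr).
\end{equation}
\end{lemma}

\begin{proof}
Applying $d$ to $d(r^2)=-2f_0\eta$ gives $df_0\wedge\eta=0$. As $\eta\neq0$ on $\Omega$, the first equation in \eqref{psi} defines a smooth function $\psi$ there. The second equation follows from \eqref{mixed}. Applying $d$ once more gives $d\psi\wedge\eta=0$. Thus $d(r^2)$ and $d\psi$ are multiples of $\eta$, and they vanish on $\gr$ because $\eta(\gr)=0$.

Now take the divergence of $A(JX,\gr)=-\psi\,df(X)$:
\[
(\nabla_{e_a}A)(e_a,J\gr)+A(Je_a,\nabla_{e_a}\gr)=-d\psi(\gr)+\psi\,\triangle f=2n\,\psi f .
\]
The second term on the left is zero by \eqref{grad} and \eqref{A}. This proves \eqref{key}.
\end{proof}

\subsection{The torsion is zero}

\begin{thrm}\label{t:torsion}
Suppose that $\nabla^*A=0$, or that $(M,h)$ is complete. Then $A=0$ and $df_0=\eta$.
\end{thrm}

\begin{proof}
\emph{Step 1: $\psi=0$.} If $\nabla^*A=0$, then $\psi f=0$ by \eqref{key}. Since $f$ cannot vanish on a non-empty open subset of $\Omega$, we get $\psi=0$.

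Suppose instead that $M$ is complete. By \eqref{key}, $\psi$ vanishes at the zeros of $\gr$ in $\Omega$, because $|f|=r>0$ there. Let $x$ be any other point of $\Omega$ and let $\gamma$ be the maximal forward integral curve of $\gr$ from $x$. Along $\gamma$ we have $\gr\neq0$ and $r$ is constant, so
\[
\frac{d}{dt}\arcsin\frac{f}{r}=\frac{|\gr|^2}{\sqrt{r^2-f^2}}=|\gr|=|\dot\gamma|_h .
\]
Thus $\gamma$ has length at most $\pi$ and converges to a point $p$. A maximal integral curve can only converge to a zero of the vector field, so $\gr(p)=0$. Moreover $r(p)=r(x)>0$. Hence $\psi(x)=\psi(p)=0$.

\emph{Step 2: $\gr\neq0$ on a dense set.} By Step 1 and \eqref{psi},
\[
df_0=\eta,\qquad A\gr=0
\]
on $\Omega$. These equations also hold in the interior of $M\setminus\Omega$, where $f$ vanishes, and so on all of $M$ by continuity. Lemma~\ref{l:closed} now shows that $f^2+f_0^2+|\gr|^2$ is constant. The constant is positive since $f\not\equiv0$. If $\gr$ vanished on a non-empty open set, then \eqref{grad} would give $f=f_0=0$ there, which is impossible.

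\emph{Step 3: $A=0$.} Extend all tensors complex linearly and write $\gr=V+\bar V$ with $V\in\mathcal H$. From $A\gr=0$ and $AJ=-JA$ we get $AV=A\bar V=0$. For $Z\in\mathcal H$, \eqref{grad} gives $\nabla_Z\gr\in\mathcal H$, so $\nabla_Z\bar V=0$. Since $[\mathcal H,\mathcal H]\subset\mathcal H$, it follows that $R(Z,V)\bar V=0$. The Bianchi identity \eqref{bianchi} for $Z,V,\bar V$ becomes
\[
R(V,\bar V)Z+R(\bar V,Z)V=2\omega(V,\bar V)AZ=i\,|\gr|^2AZ .
\]
The left side lies in $\mathcal H$ and the right side in $\overline{\mathcal H}$. Hence $|\gr|^2A=0$, and $A=0$ by Step 2.
\end{proof}

\section{Proofs of Theorems~\ref{main} and \ref{complete}}

\begin{proof}[Proof of Theorem~\ref{complete}]
Theorem~\ref{t:torsion} gives $A=0$ and $df_0=\eta$. The connection
\[
D_BC=\nabla_BC+\theta(B)JC+\theta(C)JB-\omega(B,C)\xi
\]
preserves $h$, and it is torsion-free because $A=0$. So it is the Levi-Civita connection of $h$, and
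\[
D^2f(X,Y)=\nabla^2f(X,Y)+f_0\,\omega(X,Y)=-fg(X,Y),\qquad D^2f(B,\xi)=df_0(B)-df(JB)=-f\theta(B).
\]
This is \eqref{obata}. By Obata's theorem, we may identify $(M,h)$ with the unit sphere in $\mathbb R^{2n+2}$.

Since $D_B\xi=JB$ is skew-symmetric, $\xi$ is a Killing field. Thus $\xi(x)=Ix$ for a skew-symmetric matrix $I$. As $|\xi|_h=1$, the matrix $I$ is also orthogonal, so $I^2=-1$. Use $I$ to identify $\mathbb R^{2n+2}$ with $\mathbb C^{n+1}$. Then $\theta_x=\langle Ix,\cdot\rangle$, and $JX=D_X\xi=IX$ on $H_x=\{x,Ix\}^\perp$. This is the standard structure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Scale $\theta$ so that $k_0=2(n+1)$. By Lemma~\ref{l:extremal}, an eigenfunction with eigenvalue $2n$ satisfies the hypotheses of Theorem~\ref{complete}.
\end{proof}

\section{Some examples in dimension three}\label{s:ex}

This section is not needed for the theorems above. It concerns \eqref{hess} on three-dimensional manifolds with $A=0$, when $P_f=0$ is not assumed.

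Give $S^3$ four times its standard contact form. The Hopf map is then a Riemannian submersion onto the unit two-sphere, and $\nabla$ projects to the Levi-Civita connection of the base. The function $f=|z_1|^2-|z_2|^2$ is the pull-back of a linear function on that sphere. Hence $f_0=0$ and $\nabla^2f=-fg$ on $H$, so \eqref{hess} holds, while $P_f=-2\,df\neq0$. The structure and the function are invariant under the Hopf action and descend to every lens space $S^3/\mathbb Z_k$. Thus the condition $P_f=0$ in Theorem~\ref{complete} cannot be omitted or replaced by $A=0$.

These examples also show that the three-dimensional clause of \cite[Theorem~1.3]{IV1}, as stated in the arXiv version, needs a further hypothesis. The eigenvalue theorem of that paper is not affected. It is enough to exclude $\xi f\equiv0$.

\begin{cor}
Let $(M,\theta)$ be a complete strictly pseudoconvex pseudohermitian three-manifold with $A=0$. If \eqref{hess} has a solution with $\xi f\not\equiv0$, then $(M,\theta)$ is isomorphic to the standard Sasakian unit sphere.
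\end{cor}

\begin{proof}
Since $\mathcal L_\xi J=2JA=0$, the flow of $\xi$ preserves the structure, so $f_0$ also solves \eqref{hess}. By \eqref{LJ}, $L=\kappa g$ for a smooth function $\kappa$. By \eqref{divE}, every solution $u$ of \eqref{hess} satisfies $3P_u=2\kappa\,du$ on $H$. For $u=f$, this and \eqref{P} give $df_0(X)=(1+\kappa/3)\,df(JX)$. Differentiating along $X$ and using \eqref{hess} for $f$ and $f_0$, we obtain
\[
\kappa f_0\,g(X,X)=d\kappa(X)\,df(JX).
\]
At each point we can choose $X\neq0$ with $d\kappa(X)=0$, so $\kappa f_0=0$. Then $f_0$ vanishes on the open set $\{\kappa\neq0\}$, which gives $\kappa\,df_0=0$ and hence $P_{f_0}=0$. Theorem~\ref{complete} applies to $f_0$.
\end{proof}

\begin{thebibliography}{IV3}

\bibitem[CC1]{CC1} S.-C. Chang and H.-L. Chiu, \emph{Nonnegativity of CR Paneitz operator and its application to the CR Obata's theorem}, J. Geom. Anal. 19 (2009), 261--287.

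\bibitem[CC2]{CC2} S.-C. Chang and H.-L. Chiu, \emph{On the CR analogue of Obata's theorem in a pseudohermitian 3-manifold}, Math. Ann. 345 (2009), 33--51.

\bibitem[Ch]{Chi} H.-L. Chiu, \emph{The sharp lower bound for the first positive eigenvalue of the sublaplacian on a pseudohermitian 3-manifold}, Ann. Global Anal. Geom. 30 (2006), 81--96.

\bibitem[GL]{GL} C. R. Graham and J. M. Lee, \emph{Smooth solutions of degenerate Laplacians on strictly pseudoconvex domains}, Duke Math. J. 57 (1988), 697--720.

\bibitem[Gr]{Gr} A. Greenleaf, \emph{The first eigenvalue of a sublaplacian on a pseudohermitian manifold}, Comm. Partial Differential Equations 10 (1985), 191--217.

\bibitem[IPV]{IPV} S. Ivanov, A. Petkov and D. Vassilev, \emph{The Obata sphere theorems on a quaternionic contact manifold of dimension bigger than seven}, J. Spectr. Theory 7 (2017), 1119--1170; arXiv:1303.0409.

\bibitem[IV1]{IV1} S. Ivanov and D. Vassilev, \emph{An Obata type result for the first eigenvalue of the sub-Laplacian on a CR manifold with a divergence free torsion}, arXiv:1203.5812.

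\bibitem[IV2]{IV2} S. Ivanov and D. Vassilev, \emph{An Obata-type theorem on a three-dimensional CR manifold}, Glasg. Math. J. 56 (2014), 283--294; arXiv:1208.1040.

\bibitem[IV3]{IV3} S. Ivanov and D. Vassilev, \emph{The Lichnerowicz and Obata first eigenvalue theorems and the Obata uniqueness result in the Yamabe problem on CR and quaternionic contact manifolds}, arXiv:1504.03259.

\bibitem[Le]{Lee} J. M. Lee, \emph{Pseudo-Einstein structures on CR manifolds}, Amer. J. Math. 110 (1988), 157--178.

\bibitem[LL]{LL} S.-Y. Li and H.-S. Luk, \emph{The sharp lower bound for the first positive eigenvalue of a sub-Laplacian on a pseudo-Hermitian manifold}, Proc. Amer. Math. Soc. 132 (2004), 789--798.

\bibitem[LW]{LW} S.-Y. Li and X. Wang, \emph{An Obata-type theorem in CR geometry}, J. Differential Geom. 95 (2013), 483--502; arXiv:1207.4033.

\bibitem[Li]{Li} A. Lichnerowicz, \emph{G\'eom\'etrie des groupes de transformations}, Dunod, Paris, 1958.

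\bibitem[O]{O} M. Obata, \emph{Certain conditions for a Riemannian manifold to be isometric with a sphere}, J. Math. Soc. Japan 14 (1962), 333--340.

\bibitem[T]{T} N. Tanaka, \emph{A differential geometric study on strongly pseudo-convex manifolds}, Kinokuniya, Tokyo, 1975.

\bibitem[W]{W} S. M. Webster, \emph{Pseudo-Hermitian structures on a real hypersurface}, J. Differential Geom. 13 (1978), 25--41.

\end{thebibliography}

\end{document}
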